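# Optimal cell average decompositions of arbitrary degree for bound-preserving schemes on Cartesian meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time step for which a high order scheme is provably bound-preserving is set by a decomposition of the cell average into face averages and point values. For polynomials of total degree $k$ on rectangles, the optimal decomposition has been established only for $k\le7$. Cui, Ding and Wu conjectured that the optimal CFL number is always determined by squares of polynomials. We prove this for every $k$ when one directional CFL number is at least three times the other, and we construct an optimal decomposition. An analogous theorem holds in every dimension. For the remaining ratios the conjecture stays open, and we bound the optimum within a factor $1+O(1/k)$.

## 1. Introduction

### 1.1. The bound-preserving property

The entropy solution of
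$$u_t+\sum_{m=1}^d f_m(u)_{x_m}=0$$
stays in the range $[u_{\min},u_{\max}]$ of its initial data. Consider a discontinuous Galerkin (DG) or finite volume scheme on a Cartesian mesh, with polynomials in the space $\mathbb P^k$ of total degree at most $k$. Assume that the numerical flux in direction $m$ is monotone, with Lipschitz constant $\sigma_m>0$ in each argument. Face integrals are computed by a Gauss rule exact for degree $k$. Set
$$\kappa_m=\frac{\sigma_m}{\Delta x_m},\qquad n=\lfloor k/2\rfloor\ge1,\qquad W_i=\frac{(i+1)(i+2)}2 .$$
We order the directions so that $\kappa_1\ge\dots\ge\kappa_d$, and write $\kappa'=\kappa_2+\dots+\kappa_d$.

Map a cell to $[-1,1]^d$. Let $\langle p\rangle$ be the cell average of $p$, and let $E_m(p)$ be its average over the two faces $x_m=\pm1$. A *cell average decomposition* is an identity
$$\langle p\rangle=\frac1\lambda\sum_{m=1}^d\kappa_mE_m(p)+\sum_s\omega_s\,p(z_s)\qquad\forall p\in\mathbb P^k,\tag{1.1}$$
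with weights $\omega_s>0$ and nodes $z_s\in[-1,1]^d$.

Insert (1.1) into the forward Euler update of the cell average. The inner trace on a face in direction $m$ receives the weight $\kappa_m/(2\lambda)$, while the flux lowers the corresponding partial derivative by at most $\Delta t\,\kappa_m$. Hence, if
$$\Delta t\le\frac1{2\lambda},\tag{1.2}$$
the new cell average is nondecreasing in all traces and all values $p(z_s)$. It therefore lies in $[u_{\min},u_{\max}]$ whenever these values do. This is the weak monotonicity of Zhang and Shu [7].

The *optimal cell average decomposition problem* asks for the least $\lambda$ in (1.1), denoted by $\lambda_*$, and for a decomposition attaining it. Allowing other face weights gains nothing, since any excess can be moved to the nodes.

### 1.2. Known decompositions

The classical decomposition [7] uses Gauss–Lobatto quadrature in one direction at a time and has $\lambda=W_n(\kappa_1+\kappa')$. For equal $\kappa_m$, Johnson and Rossmanith [3] obtained a better bound from a quadrature along rays.

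Cui, Ding and Wu [1] solved the problem for $k=2,3$ and asked about higher degrees. In [2] they showed that the classical decomposition is optimal in one dimension and for tensor product spaces on rectangles. They also found the optimum for $\mathbb P^k$ on rectangles when $k\le7$, and proposed a numerical algorithm for $k\ge8$. See [6] for a survey of the framework.

Taking $p=q^2$ in (1.1) gives
$$\lambda_*\ge\lambda_{\rm sq}:=\max_{0\ne q\in\mathbb P^n}\frac{\sum_m\kappa_mE_m(q^2)}{\langle q^2\rangle}.\tag{1.3}$$
The number $\lambda_{\rm sq}$ is the largest eigenvalue of a symmetric matrix. The two conjectures in [2, Section 3] together assert that
$$\lambda_*=\lambda_{\rm sq}\qquad\text{for } d=2,\text{ all }k\text{ and all }\kappa.\tag{1.4}$$
In the notation of [2], $\kappa=(1+\theta,1-\theta)$ with $|\theta|\le1$, and the optimal CFL number is $\overline\omega_\star=1/\lambda_*$. In one variable, such statements follow from the representation of nonnegative polynomials by squares. No such representation with the same degree is available in several variables.

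### 1.3. Reduction to quadrature on lines

If (1.4) holds, all nodes of an optimal decomposition lie on the zero set of a maximizer $q$ in (1.3). We use $q$ to divide polynomials.

Let $d=2$ and $L=\langle\cdot\rangle-\lambda^{-1}(\kappa_1E_1+\kappa_2E_2)$. We construct $q$ of degree $n$, with a constant nonzero coefficient of $x^n$, such that $L$ annihilates $q\,\mathbb P^{n+1}$. Then $L(p)$ depends only on the remainder of $p$ modulo $q$. This remainder has degree less than $n$ in $x$, so on each horizontal line it is determined by its values at the $n$ zeros of $q$. Gauss–Lobatto quadrature in $y$ now produces an exact rule for $L$.

For example, let $k=3$ and $\kappa=(3,1)$. Then $q=x$, $\lambda=10$, and
$$L(p)=\tfrac7{15}\,p(0,0)+\tfrac1{15}\big(p(0,1)+p(0,-1)\big).$$
In general, the difficulty is to show for all $n$ that the nodes are real and lie in the cell, and that the weights are positive.

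### 1.4. Contributions and organization of the paper

**Theorem 1.1.** *Let $k\ge2$. Assume either $d=2$ and $\kappa_1\ge3\kappa_2$, or $d\ge3$ and $\kappa_1\ge6\kappa'$. Then $\lambda_*=\lambda_{\rm sq}$, and*
$$W_n\kappa_1+\kappa'\le\lambda_*\le W_n\kappa_1+\tfrac43\kappa'.\tag{1.5}$$
*For $d=2$, the number $\lambda_*$ is the root of the scalar equation (2.5), and it is attained with $n(n+2)$ nodes.*

Thus (1.4) holds for every degree on half of the parameter range, namely $|\theta|\ge\frac12$. To our knowledge, these are the first optimal decompositions proved for $\mathbb P^k$ with $k\ge8$ and $\theta\ne\pm1$ in two dimensions, and with $k\ge4$ in three dimensions. By (1.5), the transverse directions enter the optimal CFL condition with a coefficient between $1$ and $\frac43$, whereas the classical coefficient is $W_n\sim k^2/8$. We do not prove (1.4) for $|\theta|<\frac12$.

Section 2 treats rectangles and Section 3 treats higher dimensions. Section 4 gives bounds for all ratios of the $\kappa_m$. Examples are worked out in Section 5, and Section 6 concludes.

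## 2. An optimal decomposition for two-dimensional problems

For functions of one variable, define
$$\langle g\rangle=\frac12\int_{-1}^1g,\qquad \delta(g)=\frac{g(1)+g(-1)}2,\qquad \mu_\gamma=\langle\cdot\rangle-\gamma\,\delta .$$
Let $P_l$ be the Legendre polynomials, and put
$$U_i=P_{i+1}'=\sum_{l\le i,\ l\equiv i\ (\mathrm{mod}\ 2)}(2l+1)P_l ,$$
with $U_i=0$ for $i<0$. Then $U_i(1)=W_i$, and
$$\mu_\gamma(U_ir)=(1-\gamma W_i)\,r(1)\quad\text{if }\deg r\le i\text{ and }r\text{ has the parity of }i.\tag{2.1}$$
The Gauss–Lobatto rule is exact for degree $2n+1$ and reads
$$\langle g\rangle=\frac{\delta(g)}{W_n}+\sum_{t=1}^nv_t\,g(y_t),\tag{2.2}$$
where $y_1,\dots,y_n$ are the zeros of $U_n$ and $v_t>0$.

### 2.1. A criterion for positive quadrature

Let $Q_l(x)=\frac12\int_{-1}^1P_l(t)(x-t)^{-1}dt$ be the Legendre functions of the second kind, and let $h_l=(1-x^2)Q_l'$. For $x\in(-1,1)$ we use boundary values from the upper half-plane.

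**Lemma 2.1.** *For $x\in(-1,1)$, we have $1=|h_0(x)|\le|h_1(x)|\le|h_2(x)|\le\cdots$.*

*Proof.* Write $x=(w+w^{-1})/2$ with $|w|\le1$ and $w\neq\pm1$. The classical hypergeometric representation of $Q_l$ (see [5, Chapter IV]), in Euler's integral form, is
$$Q_l(x)=w^{l+1}\int_0^1t^l\varphi(t)\,dt,\qquad \varphi(t)=(1-t)^{-1/2}(1-tw^2)^{-1/2}.$$
For $x\in(-1,1)$ we have $|w|=1$. As $t$ ranges over $(0,1)$, the numbers $1-tw^2$ stay in one closed quadrant. Hence $\operatorname{Re}\big(\varphi(t)\overline{\varphi(s)}\big)\ge0$, and
$$|Q_l(x)|^2=\int_0^1\!\!\int_0^1(ts)^l\operatorname{Re}\big(\varphi(t)\overline{\varphi(s)}\big)\,dt\,ds$$
is nonincreasing in $l$. The recurrences $h_l=(l+1)(xQ_l-Q_{l+1})$ and $h_{l+1}=(l+1)(Q_l-xQ_{l+1})$ give
$$|h_{l+1}|^2-|h_l|^2=(l+1)^2(1-x^2)\big(|Q_l|^2-|Q_{l+1}|^2\big)\ge0 .$$
Finally, $h_0=1$. ∎

**Lemma 2.2.** *Let $Z=\sum_iC_iU_i$, where $0\le i\le n$, $i\equiv n\pmod 2$ and the $C_i$ are real. For $\gamma\in\mathbb R$ put $e=\sum_iC_i-\gamma Z(1)$. Suppose that*
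$$C_n-\sum_{i<n}|C_i|>|e|.\tag{2.3}$$
*Then $Z$ has $n$ simple zeros in $(-1,1)$, and the interpolatory rule for $\mu_\gamma$ at these zeros has positive weights.*

**Remark 2.3.** Criteria for positive quadrature at the zeros of combinations of orthogonal polynomials are classical; see Peherstorfer [4]. The version above allows all lower order terms and a signed endpoint mass.

*Proof.* Define the polynomial
$$N(x)=\mu_\gamma\!\left(\frac{Z(x)-Z(t)}{x-t}\right),$$
where $\mu_\gamma$ acts in $t$. We first show that $N$ and $Z$ have no common zero in $(-1,1)$.

Let $D(x)=\frac12\big(\frac1{x-1}+\frac{(-1)^n}{x+1}\big)$. For $x\notin[-1,1]$ and $i\equiv n\pmod 2$, integration by parts gives $\langle U_i(t)/(x-t)\rangle=Q_{i+1}'(x)+D(x)$. Therefore
$$N(x)=Z(x)\,\mu_\gamma\!\left(\frac1{x-t}\right)-\sum_iC_iQ_{i+1}'(x)-eD(x).$$
Let $x$ tend from above to a zero $\xi\in(-1,1)$ of $Z$. Since $|(1-\xi^2)D(\xi)|\le1$, Lemma 2.1 and (2.3) imply
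$$(1-\xi^2)|N(\xi)|\ge|h_{n+1}(\xi)|\Big(C_n-\sum_{i<n}|C_i|-|e|\Big)>0 .$$

Next, for $\tau\in[0,1]$ let $Z_\tau=C_nU_n+\tau\sum_{i<n}C_iU_i$. By (2.3), $|Z_\tau(\pm1)|=Z_\tau(1)>0$. We can thus choose $\gamma_\tau$ continuously so that the quantity $e$ of the pair $(Z_\tau,\gamma_\tau)$ equals $\tau e$. Each pair satisfies (2.3), and $\gamma_0=1/W_n$, $\gamma_1=\gamma$.

Let $I$ be the set of $\tau$ for which the conclusion of the lemma holds. It is relatively open, and it contains $0$ by (2.2). For $\tau\in I$, with zeros $\xi_s$, weights $w_s$ and leading coefficient $c$,
$$N_\tau(x)=c\sum_sw_s\prod_{r\ne s}(x-\xi_r),\qquad \sum_sw_s=1-\gamma_\tau .$$
The weights are bounded. So at a limit point of $I$ this formula persists with $w_s\ge0$ and $\xi_s\in[-1,1]$. In fact $\xi_s\in(-1,1)$, because $Z_\tau(\pm1)\neq0$. If a weight vanished or two zeros coincided, $N_\tau$ and $Z_\tau$ would share a zero in $(-1,1)$, which we have excluded. Hence $I$ is closed, and $1\in I$. ∎

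### 2.2. The extremal polynomial

From now on, $j$ runs over the even integers from $0$ to $J=2\lfloor n/2\rfloor$. For $\lambda>W_n\kappa_1$ set
$$\alpha=\frac{\kappa_1}\lambda,\qquad\beta=\frac{\kappa'}\lambda,\qquad a_i=\frac1{1-\alpha W_i},\qquad b_i=\frac1{1-\beta W_i}\qquad(0\le i\le n),$$
and $b_{-2}=1$. In this section $\kappa'=\kappa_2$. Note that
$$a_i-1=\alpha W_ia_i,\qquad b_j-b_{j-2}=\beta(2j+1)b_jb_{j-2}.\tag{2.4}$$
Consider the equation
$$\sum_j(a_{n-j}-1)(b_j-b_{j-2})=1.\tag{2.5}$$
By (2.4), its left side decreases from $+\infty$ to $0$ on $(W_n\kappa_1,\infty)$. Let $\lambda$ be the unique root, and define
$$Y_j=\beta b_jU_j,\qquad c_j=Y_j-Y_{j-2},\qquad q(x,y)=\sum_ja_{n-j}U_{n-j}(x)\,c_j(y),\tag{2.6}$$
with $Y_{-2}=0$. The polynomial $q$ has total degree $n$. Its coefficient of $x^n$ is a positive constant, since $c_0=\beta b_0$.

The Legendre coefficients of $c_j=\beta b_j(2j+1)P_j+\beta(b_j-b_{j-2})U_{j-2}$ are nonnegative. Hence
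$$|c_j(y)|\le c_j(1)=b_j-b_{j-2}\qquad(|y|\le1).\tag{2.7}$$
We also set
$$f(y):=\alpha q(1,y)=\sum_j(a_{n-j}-1)c_j(y).\tag{2.8}$$
Then (2.5) says that $f(1)=1$. The functional to be represented is
$$L=\langle\cdot\rangle-\alpha E_1-\beta E_2=\mu_\alpha\otimes\mu_\beta-\alpha\beta\,\delta\otimes\delta .$$

**Lemma 2.4.** *$L(qr)=0$ for all $r\in\mathbb P^{n+1}$.*

*Proof.* Take $r=x^iy^l$. By symmetry we may assume that $l$ is even and $i\equiv n\pmod2$, so that $i+l\le n$. By (2.1), $\mu_\beta(Y_jy^l)=\beta$ for $j\ge l$. Thus $\mu_\beta(c_jy^l)=0$ for $j>l$. For $j\le l$ we have $i\le n-j$, so $\mu_\alpha(a_{n-j}U_{n-j}x^i)=1$. The remaining sum telescopes:
$$(\mu_\alpha\otimes\mu_\beta)(qr)=\mu_\beta(Y_ly^l)=\beta=\alpha\beta\,q(1,1).\qquad∎$$

We next bound, uniformly in $n$, the part of (2.5) with $j\ge2$:
$$S=\sum_{j\ge2}(a_{n-j}-1)(b_j-b_{j-2}).$$

**Lemma 2.5.** *If $\alpha W_n<1$ and $\rho:=\beta W_n\le\frac13$, then $S\le\frac34\rho$.*

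*Proof.* We have $a_{n-j}-1\le W_{n-j}/(W_n-W_{n-j})$ and $W_n-W_{n-j}=j(2n+3-j)/2$. Also $2(2j+1)/j\le5$ for $j\ge2$. With (2.4), these give
$$S\le5\rho\sum_{j\ge2}\frac{n+1-j}{(n+1)(n+2)}\cdot\frac{n+2-j}{2n+3-j}\,b_jb_{j-2}.\tag{2.9}$$

For $n=1$ the sum is empty. For $n=2$ and $n=3$ it has one term. Since $b_2b_0\le\frac94$, the right side of (2.9) is at most $\frac38\rho$ and $\frac{27}{56}\rho$, respectively.

Let $n\ge4$. From $W_j+W_{j-2}=j^2+j+1$ and $W_n\ge j(2n+3-j)/2$ we get
$$\frac{W_j+W_{j-2}}{W_n}\le\frac{2j+3}{2n+3-j}\le\frac{2j+n-1}{2n+3-j}.$$
Therefore
$$\frac1{b_jb_{j-2}}\ge1-\frac{W_j+W_{j-2}}{3W_n}\ge\frac53\cdot\frac{n+2-j}{2n+3-j}.$$
Since $\sum_{j\ge2}(n+1-j)=\lfloor n^2/4\rfloor$, (2.9) gives $S\le3\rho\lfloor n^2/4\rfloor/((n+1)(n+2))\le\frac34\rho$. ∎

### 2.3. The optimal decomposition

Add the nodes $y_0=-1$ and $y_{n+1}=1$ to those in (2.2), and set
$$v_0=v_{n+1}=\tfrac12\big(W_n^{-1}-\beta\big)>0,\qquad \gamma_0=\gamma_{n+1}=\alpha b_n,\qquad\gamma_t=\alpha\quad(1\le t\le n).$$
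Apply (2.2) in $y$ and use $\alpha+\alpha\beta/(W_n^{-1}-\beta)=\alpha b_n$. This gives
$$L(p)=\sum_{t=0}^{n+1}v_t\,\mu_{\gamma_t}\big(p(\cdot,y_t)\big)\qquad\forall p\in\mathbb P^{2n+1}.\tag{2.10}$$

**Theorem 2.6.** *Let $\kappa_1\ge3\kappa_2$, and let $\lambda$ be the root of (2.5). For each $t$, the polynomial $q(\cdot,y_t)$ has $n$ simple zeros $x_{1t},\dots,x_{nt}$ in $(-1,1)$. The interpolatory weights $w_{st}$ of $\mu_{\gamma_t}$ at these zeros are positive, and*
$$\langle p\rangle=\frac{\kappa_1E_1(p)+\kappa_2E_2(p)}\lambda+\sum_{t=0}^{n+1}\sum_{s=1}^nv_tw_{st}\,p(x_{st},y_t)\qquad\forall p\in\mathbb P^{2n+1}.\tag{2.11}$$
*Moreover, $\lambda_*=\lambda_{\rm sq}=\lambda$ for $k=2n$ and $k=2n+1$.*

*Proof.* We have $\rho=\beta W_n<\beta/\alpha\le\frac13$. Hence $b_n<\frac32$ and, by Lemma 2.5, $S\le\frac14$.

*Positivity.* We apply Lemma 2.2 to $Z=q(\cdot,y)$, whose coefficients are $C_{n-j}=a_{n-j}c_j(y)$. From $f(1)=1$, (2.7) and (2.8), we get $(a_n-1)c_0\ge1-S$. Consequently, for every $y\in[-1,1]$,
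$$C_n-\sum_{i<n}|C_i|\ge(1-S)+c_0-S-(b_J-b_0)>2-2S-b_J.\tag{2.12}$$
By (2.8), the quantity $e$ of Lemma 2.2 is
$$e=Y_J(y)-\Big(\frac\gamma\alpha-1\Big)f(y).\tag{2.13}$$
We claim that $|e|\le b_n-b_J$ at each pair $(y_t,\gamma_t)$. There are three cases.

1. If $y_t=\pm1$, then $e=(b_J-1)-(b_n-1)$.
2. If $1\le t\le n$ and $n$ is even, then $e=\beta b_nU_n(y_t)=0$.
3. If $1\le t\le n$ and $n$ is odd, then $e=\beta b_{n-1}P_n'(y_t)$. The identity $yP_{n+1}'-P_n'=(n+1)P_{n+1}$ gives $|P_n'(y_t)|\le n+1$. Thus $|e|\le\beta(n+1)b_{n-1}b_n=b_n-b_{n-1}$.

Since $b_n+2S<2$, the claim and (2.12) imply (2.3). The assertions about zeros and weights follow.

*Exactness.* Let $p\in\mathbb P^{2n+1}$, and divide it by $q$ in the variable $x$. The polynomial $q$ has total degree $n$ and a constant nonzero coefficient of $x^n$. So $p=qg+r$ with $g\in\mathbb P^{n+1}$, $r\in\mathbb P^{2n+1}$ and $\deg_xr<n$. By Lemma 2.4 and (2.10),
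$$L(p)=L(r)=\sum_{t,s}v_tw_{st}\,r(x_{st},y_t)=\sum_{t,s}v_tw_{st}\,p(x_{st},y_t).$$

*Optimality.* Identity (2.11) gives $\lambda_*\le\lambda$. Lemma 2.4 gives $L(q^2)=0$, so $\lambda\le\lambda_{\rm sq}$. Together with (1.3), these show that the three numbers are equal. ∎

### 2.4. Implementation

The decomposition depends only on $n$ and $\kappa_2/\kappa_1$, and it is computed by one-dimensional operations.

**Algorithm 1.**

1. Solve (2.5) for $\lambda$, and form $q$ by (2.6).
2. For $t=0,\dots,n+1$, find the zeros $x_{st}$ of $q(\cdot,y_t)$.
3. In each cell, apply the scaling limiter of [7] at the face quadrature points and at the points $(x_{st},y_t)$.
4. Advance with a time step satisfying (1.2).

The weights $w_{st}$ are needed only in the proof. As in [7], a strong stability preserving time discretization inherits the bounds if the limiter is applied at every stage and (1.2) is multiplied by its SSP coefficient.

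## 3. Extensions to higher dimensions

Write $x=x_1$ and $y=(x_2,\dots,x_d)$. Keep $\alpha,\beta,a_i,b_i$ and $S$ as in Section 2.2, and put $\beta_m=\kappa_m/\lambda$. On functions of $y$, define
$$E=\sum_{m\ge2}\beta_mE_m,\qquad\nu=\langle\cdot\rangle-E.$$
The functional to be represented is now
$$L=\langle\cdot\rangle-\frac1\lambda\sum_m\kappa_mE_m=\mu_\alpha\otimes\nu-\alpha\,\delta\otimes E .$$
The polynomials $Y_j$ no longer have the closed form (2.6). We obtain them, with the same bounds, from nonnegative matrices.

### 3.1. The extremal polynomial

Let $\mathcal V_j$ be the space of polynomials in $y$ of total degree at most $j$ that are even in each variable. Its basis consists of the products $P_l=\prod_mP_{l_m}(x_m)$ with all $l_m$ even and $|l|\le j$. Write $g\succeq0$ if $g$ has nonnegative coefficients in this basis. In that case $|g|\le g(\mathbf1)$ on the cube, where $\mathbf1=(1,\dots,1)$.

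Define $B_j:\mathcal V_J\to\mathcal V_j$ by $\langle(B_jg)r\rangle=E(gr)$ for all $r\in\mathcal V_j$, and let $B_{-2}=0$. Orthogonality gives
$$B_jP_l=\sum_{m\ge2}\beta_m\,U_{j-|l|+l_m}(x_m)\prod_{m'\ne m}P_{l_{m'}}(x_{m'}).$$
Hence the matrices $B_j$ and $B_j-B_{j-2}$ have nonnegative entries. For $g\succeq0$,
$$(B_jg)(\mathbf1)\le\beta W_j\,g(\mathbf1),\qquad\big((B_j-B_{j-2})g\big)(\mathbf1)\le\beta(2j+1)\,g(\mathbf1).\tag{3.1}$$

**Lemma 3.1.** *Assume $\kappa'<\kappa_1$. There exist $\lambda>W_n\kappa_1$, $f\in\mathcal V_J$ and $Y_j\in\mathcal V_j$ such that, with $Y_{-2}=0$ and $c_j=Y_j-Y_{j-2}$:*

1. *$f\succeq0$, $f(\mathbf1)=1$ and $f=\sum_j(a_{n-j}-1)c_j$;*
2. *$\nu(Y_jr)=E(fr)$ for all $r\in\mathcal V_j$;*
3. *$c_j\succeq0$ and $c_j(\mathbf1)\le b_j-b_{j-2}$.*

*Proof.* For $\lambda>W_n\kappa_1$ we have $\beta W_j<1$. So $R_j=\sum_{s\ge1}B_j^s$ converges by (3.1), and $R_j-R_{j-2}$ has nonnegative entries. Consider the nonnegative matrix
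$$T(\lambda)=\sum_j(a_{n-j}-1)(R_j-R_{j-2}).$$
It is continuous in $\lambda$ and tends to $0$ as $\lambda\to\infty$. Its diagonal entry at the constant polynomial is at least $(a_n-1)(b_0-1)$, which tends to infinity as $\lambda\downarrow W_n\kappa_1$. Hence its spectral radius equals $1$ for some $\lambda$. By the Perron–Frobenius theorem, there is $f\succeq0$ with $Tf=f$ and $f(\mathbf1)=1$.

Set $Y_j=R_jf$. Then (1) holds and $c_j\succeq0$. The identity $Y_j=B_j(f+Y_j)$ gives (2). By (3.1) it also gives $1+Y_j(\mathbf1)\le b_j$. Subtracting the identities for $j$ and $j-2$, we find
$$c_j=B_jc_j+(B_j-B_{j-2})(f+Y_{j-2}).$$
Therefore $c_j(\mathbf1)\le\beta(2j+1)b_jb_{j-2}=b_j-b_{j-2}$. ∎

### 3.2. The optimal decomposition

**Theorem 3.2.** *If $\kappa_1\ge6\kappa'$, then $\lambda_*=\lambda_{\rm sq}$ for every $k\ge2$.*

*Proof.* Take $\lambda$, $f$ and $c_j$ from Lemma 3.1, and define $q=\sum_ja_{n-j}U_{n-j}(x)c_j(y)$. Then $\alpha q(1,y)=f(y)$. Now $\rho<\frac16$, so $b_n<\frac65$ and $S\le\frac18$. Parts (1) and (3) of Lemma 3.1 give $(a_n-1)c_0\ge1-S$. In particular, the constant $c_0$ is positive.

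We first show that $L$ annihilates $q\,\mathbb P^{n+1}$. By symmetry it suffices to test with $x^ir(y)$, where $r\in\mathcal V_l$, $l$ is even, $i\equiv n\pmod2$ and $i+l\le n$. Part (2) gives $\nu(c_jr)=0$ for $j>l$. For $j\le l$, (2.1) gives $\mu_\alpha(a_{n-j}U_{n-j}x^i)=1$. Thus
$$(\mu_\alpha\otimes\nu)(q\,x^ir)=\nu(Y_lr)=E(fr)=\alpha(\delta\otimes E)(q\,x^ir).$$

For each $m\ge2$, take the tensor product of (2.2) in $x_m$ with the $(n+1)$-point Gauss rule in the other components of $y$. For degree $2n+1$ this yields $\langle\cdot\rangle=W_n^{-1}E_m+I_m$, where $I_m$ is a positive rule and $E_m$ is evaluated by the Gauss rule. Averaging with the weights $\beta_m/\beta$, we obtain on $\mathbb P^{2n+1}$
$$L=\sum_{m\ge2}\frac{\beta_m}\beta\Big[\mu_\alpha\otimes I_m+(W_n^{-1}-\beta)\,\mu_{\alpha b_n}\otimes E_m\Big].$$
So $L$ is a finite positive combination of functionals $p\mapsto\mu_\gamma(p(\cdot,y))$, with $y\in[-1,1]^{d-1}$ and $\gamma\in\{\alpha,\alpha b_n\}$.

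Formulas (2.12) and (2.13) remain valid by Lemma 3.1. They give
$$C_n-\sum_{i<n}|C_i|>2-\tfrac14-\tfrac65=\tfrac{11}{20},\qquad|e|\le(b_J-1)+(b_n-1)<\tfrac25 .$$
Hence Lemma 2.2 applies on each of these lines. Division by $q$, as in Theorem 2.6, gives a decomposition (1.1) with this $\lambda$ and with nodes at the zeros of $q$ on the lines. Finally, $L(q^2)=0$ and (1.3) give $\lambda_*=\lambda_{\rm sq}=\lambda$. ∎

*Proof of Theorem 1.1.* Only (1.5) remains. Taking $q=U_n(x_1)$ in (1.3) gives the lower bound, for every $\kappa$. In both Theorems 2.6 and 3.2 we have $(a_n-1)(b_0-1)\ge(a_n-1)c_0\ge\frac34$, that is,
$$\frac{W_n\kappa_1}{\lambda_*-W_n\kappa_1}\cdot\frac{\kappa'}{\lambda_*-\kappa'}\ge\frac34 .$$
Since $\lambda_*-\kappa'\ge W_n\kappa_1$, the upper bound follows. ∎

## 4. Extensions to general mesh ratios

Without a dominant direction we obtain bounds only. For equal $\kappa_m$, the upper bound below and its proof are due to Johnson and Rossmanith [3, Section 6]. The general case follows by superposition.

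**Proposition 4.1.** *For all $d\ge2$, $k\ge2$ and $\kappa$,*
$$W_n\kappa_1+\kappa'\le\lambda_{\rm sq}\le\lambda_*\le W_n\kappa_1+(\lfloor n/2\rfloor+1)\kappa'.$$
*The ratio of the outer bounds is less than $1+(d-1)/(n+3)$.*

*Proof.* The lower bounds were proved above. On $[-1,1]^m$, integration along lines through the center gives
$$\langle p\rangle=\frac1m\sum_{i=1}^mE_i\Big(z\mapsto\frac m2\int_{-1}^1p(rz)\,|r|^{m-1}dr\Big).$$
Apply the $(n+2)$-point Lobatto rule for the weight $\frac m2|r|^{m-1}$, and Gauss rules on the faces.

Write $n=2N+\varepsilon$ with $\varepsilon\in\{0,1\}$, and substitute $s=r^2$. The sum of the two end weights is $1/\sum_{i\le N}\pi_i(1)^2$, where the $\pi_i$ are the orthonormal Jacobi polynomials for $\frac m2s^{m/2-1+\varepsilon}ds$ on $[0,1]$. Since $\pi_i(1)^2=\frac2m(2i+\frac m2+\varepsilon)$, this sum of weights equals $m/\lambda_m$, where
$$\lambda_m=W_n+(m-1)(N+1).$$
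Thus $\lambda_m\langle\cdot\rangle-\sum_{i\le m}E_i$ is a positive rule on $\mathbb P^{2n+1}$. This remains true on $[-1,1]^d$, with Gauss rules in the other variables.

Multiply these rules by $\kappa_m-\kappa_{m+1}$, where $\kappa_{d+1}=0$, and sum over $m$. This proves the upper bound. The ratio of the outer bounds is at most $1+(d-1)N/W_n<1+(d-1)/(n+3)$. ∎

## 5. Numerical examples

This section evaluates the formulas above; no flow computations are reported. Let $d=2$ and $\kappa=(3,1)$. The table lists values of $\lambda$, so that smaller entries allow larger time steps.

| $k$ | classical [7] | upper bound in Proposition 4.1 | optimal, from (2.5) |
|---|---|---|---|
| 4, 5 | 24 | 20 | 19.08 |
| 6, 7 | 40 | 32 | 31.09 |
| 8, 9 | 60 | 48 | 46.11 |
| 10, 11 | 84 | 66 | 64.12 |

**Example 1.** For $k=4,5$, equation (2.5) reduces to $\lambda^3-28\lambda^2+174\lambda-72=0$. The rule (2.11) has four nodes $(\pm0.457,\pm1/\sqrt5)$ of total weight $0.702$, and four nodes $(\pm0.367,\pm1)$ of total weight $0.088$.

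**Example 2.** Lemma 2.4 does not use the condition $\kappa_1\ge3\kappa_2$, so the root of (2.5) is a lower bound for $\lambda_*$ at every ratio. For $\kappa=(1,1)$ and $k=8,9$ it gives $1/\lambda\approx0.05767$, which agrees with the value computed numerically in [2].

## 6. Concluding remarks

We have solved the optimal cell average decomposition problem for $\mathbb P^k$, in every degree and dimension, when one direction dominates. On rectangles this proves the conjecture of Cui, Ding and Wu for $|\theta|\ge\frac12$. The optimal CFL number comes from one scalar equation, and the nodes come from $n+2$ polynomials in one variable.

For $k\ge8$ and $|\theta|<\frac12$ the conjecture remains open. Our positivity argument needs $b_n+2S\le2$, which fails once $\beta W_n\ge\frac12$. The restriction comes from the lines $y=\pm1$, which carry the whole negative corner mass of $L$. A proof for nearly equal CFL numbers will probably need nodes that are not arranged on lines.
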